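\documentclass[12pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Hi}{\mathbb H}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[The best constant under change of law]{The best constant for differential subordination under change of law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $Q$ we determine the least constant $C(Q)$ such that
$\|Y\|_{L^2(w)}\le C(Q)\|X\|_{L^2(w)}$ for all Hilbert space valued c\`adl\`ag martingales with $Y$ differentially subordinate to $X$ and all weights of $A_2$ characteristic at most $Q$. Domelevo and Petermichl proved that $C(Q)$ grows linearly. We show that $C(Q)$ is the threshold of solvability of a boundary value problem for an explicit first order differential equation. As a consequence, the best numerical constant in their theorem is the minimum of an elementary function along a curve, $c_*\approx7.603$. We also obtain $C(Q)+C(Q)^{-1}\le 8Q-6$ and $C(Q)=1+\frac{3\sqrt3}{2}\sqrt{Q-1}+O(Q-1)$ near $Q=1$. The proof constructs a Burkholder function that allows arbitrary jumps and gives the optimal constant.
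\end{abstract}

\maketitle

\section{Introduction}

Building on the two--weight theorem of \textsc{Nazarov--Treil--Volberg} \cite{NTV}, \textsc{Wittwer} \cite{Wit} showed that dyadic martingale transforms are bounded on $L^2(w)$ by a multiple of the $A_2$ characteristic $Q_2[w]$. \textsc{Thiele--Treil--Volberg} \cite{TTV} and \textsc{Lacey} \cite{Lac} extended this to non--homogeneous discrete filtrations. \textsc{Domelevo--Petermichl} \cite{DP} then proved
\begin{equation}\label{e:DP}
 \|Y\|_{L^2(w)}\le c\,Q_2[w]\,\|X\|_{L^2(w)}
\end{equation}
for differentially subordinate Hilbert space valued martingales in continuous time, with an unspecified numerical constant $c$. The exponent of $Q_2[w]$ cannot be lowered.

Later work has widened the scope of \eqref{e:DP}. \textsc{Domelevo--Petermichl--\v Skreb} \cite{DPS} obtained maximal and $L^p$ versions by sparse domination, and \textsc{Gon\c calves--Lorist} \cite{GL} proved mixed $A_p$--$A_\infty$ bounds for the sparse operators involved. These results are optimal in their exponents. The proof in \cite{DP} is by duality, and that paper leaves open the construction of a Burkholder function. For stochastic integrals in filtrations without jumps, \textsc{Ba\~nuelos--Brzozowski--Os\k ekowski} \cite{BBO} found one, with $c=1109$. For characteristic close to $1$, bounds of the form $1+c\sqrt{Q_2[w]-1}$ for classical operators and dyadic transforms are due to \textsc{Pattakos--Volberg}, see \cite{PV,Pat}. The exact dependence on the characteristic is known in some other weighted inequalities, such as the reverse H\"older inequality (\textsc{Vasyunin} \cite{Vas}) and the dyadic maximal inequality (\textsc{Os\k ekowski} \cite{Ose}). To our knowledge it was not known for \eqref{e:DP}, for any value $Q_2[w]>1$ or asymptotically.

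Here we find the best bound for every value of the characteristic, in the generality of \cite{DP}, and we deduce the best $c$ in \eqref{e:DP}. The framework is the method of \textsc{Burkholder} \cite{Bur}, carried to continuous time by \textsc{Wang} \cite{Wan}. As in \cite{TTV,DP}, the domain is not convex, so jumps require a global tangent plane inequality, called one--leg convexity there. We generate a function with this property from a single plane curve. Most of the work is to show that the curve has the monotonicity and concavity that the inequality requires.

\subsection{Differentially subordinate martingales}

We work on a filtered probability space satisfying the usual conditions. Martingales are c\`adl\`ag and uniformly integrable. They take values in a separable Hilbert space, which we may take to be the real space $\Hi=\ell^2$. The square bracket includes the term $|X_0|^2$, see \cite{Pro}.

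\begin{definition}[differential subordination]
$Y$ is differentially subordinate to $X$ if the process $[X,X]-[Y,Y]$ is nonnegative and nondecreasing.
\end{definition}

Thus $|Y_0|\le|X_0|$, $|\Delta Y|\le|\Delta X|$ and $\dd[Y,Y]^c\le \dd[X,X]^c$. We call a random variable or a discrete martingale \emph{simple} if it has finitely many values and steps.

\subsection{Martingales in weighted spaces}

A weight is a positive random variable $w$ such that $w$ and $v=w^{-1}$ are integrable. We write $w_t,v_t$ for their martingales and $\|X\|_{L^2(w)}^2=\E|X_\infty|^2w$.

\begin{definition}[$A_2$ characteristic]
$Q_2[w]=\sup_T\|w_Tv_T\|_\infty$, where $T$ runs over stopping times.
\end{definition}

If $Q_2[w]\le Q$, then almost surely $1\le w_tv_t\le Q$ for all $t$.

\begin{question}
Given $Q$, what is the least $C$ such that $\|Y\|_{L^2(w)}\le C\|X\|_{L^2(w)}$ whenever $Y$ is differentially subordinate to $X$ and $Q_2[w]\le Q$?
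\end{question}

For $Q=1$ the answer is $1$. From now on $Q>1$.

\section{Statement of the main results}

For $C>1$, $0<\varrho\le1$ and $|s|,|l|<1$ put
\begin{gather*}
 N=\frac{C+C^{-1}}2,\qquad M=\frac{C-C^{-1}}2,\qquad k=M\varrho,\qquad \chi=\sqrt{\frac{Q-1}{Q-\varrho^2}},\\
 R=\sqrt{(1-s^2)(1-l^2)},\qquad \omega=\sqrt{\frac{1-l^2}{1-s^2}},\qquad \Gamma(s,l)=R-Nsl .
\end{gather*}
Note that $N^2-M^2=1$. We call $C$ \emph{admissible} for $Q$ if there are $\varrho,s_*\in(0,1)$ and a solution $l:[0,s_*]\to(0,1)$ of
\begin{equation}\label{e:ode}
 \frac{\dd l}{\dd s}=-\frac{l\,(k-Nl-s\omega)}{Q(ks+\Gamma)^{-1}-\omega^{-1}},\qquad
 l(s_*)=s_*,\qquad (N+1)s_*+\frac{\sqrt Q-1}{s_*}=k,
\end{equation}
such that
\begin{equation}\label{e:bc}
 l(0)=\varrho\chi .
\end{equation}
Let $C(Q)$ be the infimum of the admissible numbers.

\begin{theorem}[best constant]\label{t:main}
Let $X,Y$ be $\Hi$--valued martingales with $Y$ differentially subordinate to $X$, and let $Q_2[w]\le Q$. Then
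\[ \|Y\|_{L^2(w)}\le C(Q)\,\|X\|_{L^2(w)} . \]
For each $Q$ the constant $C(Q)$ is the best possible, even for transforms of simple real martingales by predictable signs.
\end{theorem}

Define
\begin{equation}\label{e:cstar}
 c_*=\min\Big\{\frac{8\cos\theta}{\sin2\psi}:\ 0\le\theta<\frac\pi2,\ 0<\psi<\frac\pi2,\ \cot\psi=\cos\theta-\sin\theta\tan(\psi\sin\theta)\Big\}.
\end{equation}
Numerical evaluation gives $c_*\approx7.603$, at $\sin\theta\approx0.397$. The proofs do not use these values.

\begin{theorem}[size of the best constant]\label{t:size}
\
\begin{enumerate}
\item[(i)] $C(Q)-C(Q)^{-1}\ge\sqrt{27\,Q(Q-1)}$ and $C(Q)+C(Q)^{-1}\le 8Q-6$.
\item[(ii)] $C(Q)=1+\frac{3\sqrt3}2\sqrt{Q-1}+O(Q-1)$ as $Q\to1$.
\item[(iii)] $C(Q)<c_*Q$ for all $Q$, and $C(Q)/Q\to c_*$ as $Q\to\infty$.
\end{enumerate}
In particular the best constant in \eqref{e:DP} is $c=c_*$.
\end{theorem}

The upper bound rests on the following function. We write $V=(x,y,w,v)\in\Hi\times\Hi\times(0,\infty)^2$ and
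\[ G(V)=\frac{w}{2M}\big(C^{-1}|y|^2-C|x|^2\big). \]

\begin{proposition}[Burkholder function]\label{p:U}
Let $C$ be admissible for $Q$. There are $t_1<1$ and a function $U$ on $\{t_1\le wv\le Q\}$ with the following properties.
\begin{enumerate}
\item[(a)] $U\le w\Psi$, where $\Psi$ is a continuous function of $(|x|,|y|)$, homogeneous of degree two and nonpositive for $|y|\le|x|$.
\item[(b)] $U\ge G$ for $wv\ge1$. For each $\epsilon>0$ there is $t_0\in[t_1,1)$ such that $U\ge G-\epsilon w(|x|^2+|y|^2)$ for $wv\ge t_0$.
\item[(c)] $\E U(V')\le U(V)$ whenever $V'$ is a simple random point of the domain, its mean $V$ is in the domain, and $|y'-y|\le|x'-x|$.
\end{enumerate}
\end{proposition}

\section{Existence and properties of the Burkholder function}

\subsection{The differential equation}

Along a solution of \eqref{e:ode} define the functions of $s$
\begin{gather*}
 f=k-Nl-s\omega,\qquad w=ks+\Gamma=\omega+sf,\qquad v=Q/w,\qquad e=(v-\omega^{-1})/l,\\
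 S=Ns+l/\omega+e,\qquad \tau=f/e,\qquad J=S'.
\end{gather*}
The equation reads $l'=-\tau$. Since $\Gamma_s=f-k$ and $\Gamma_l=e-S$, we have
\begin{equation}\label{e:id}
\begin{gathered}
 v=lS+\Gamma=w+lS-ks,\qquad w'=\tau S,\qquad v'=lJ-k=-\tau Sv/w,\\
 \frac{\omega'}\omega=\frac s{1-s^2}+\frac{l\tau}{1-l^2},\qquad (S-e)'=N-\frac{sl+\tau/\omega^2}{R}.
\end{gathered}
\end{equation}
At $s_*$ we have $\omega=\tau=1$, $e=f>0$, $w=v=\sqrt Q$, $S=k$ and $J=0$.

\begin{lemma}[existence]\label{l:ex}
Suppose that $s_*>0$ and $k\le M$ satisfy the last relation in \eqref{e:ode}. Then the solution exists and is analytic on $[0,s_*]$. There
\[ e,f>0,\qquad NR>1+sl,\qquad sJ<S,\qquad S>l(0)/\omega(0), \]
and $\tau<\omega^2$, $w<v$ for $s<s_*$. If moreover $l(0)\ge\varrho\chi$, then $C$ is admissible.
\end{lemma}

\begin{proof}
Put $E=f/\omega$ and $\tilde E=e\omega$, so that $(1+sE)(1+l\tilde E)=Q$ and $\tau/\omega^2=E/\tilde E$. Follow the solution backwards while $0<E\le\tilde E$. Then $w'>0$, so $w\le v$. Since $k-Nl=\omega(s+E)$ and $N^2-k^2\ge1$,
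\[ (N-kl)^2=\omega^2(s+E)^2+(N^2-k^2)(1-l^2)>\omega^2(1+sE)^2 . \]
As $N-kl=\omega(NR-l(s+E))>0$, this says $NR>1+sl+E(s+l)$. At a point where $E=\tilde E$ we get
\[ E'=\frac{NR-1-sl-E(s+l)}{1-s^2}>0,\qquad l\tilde E'=\omega^2\Big(E-\frac vw(E+sE')\Big)\le0 . \]
At a point where $f=0$ we would have $f'=-\omega/(1-s^2)<0$. Hence $0<E<\tilde E$ persists as $s$ decreases. Then $s_*\le l\le k/N<1$, $w\ge\omega$ and $\tilde E\ge\sqrt Q-1$, so the solution continues to $s=0$. By \eqref{e:id}, $lJ<k$ and $ks\le lS$, whence $sJ<S$. Also $S-e$ increases from the value $l(0)/\omega(0)$.

For the last assertion, increase $s_*$ until $k=M$. There $l(0)<1=\varrho\chi$. By continuous dependence, \eqref{e:bc} holds somewhere on the way.
\end{proof}

In the rest of this section we assume \eqref{e:bc}. Put $m=v+ks=w+lS$, so $m'=lJ$. With the subscript $0$ for values at $s=0$,
\begin{equation}\label{e:zero}
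 m_0=\frac Q{\omega_0}=l_0S_0+\omega_0,\qquad \varrho^2=\frac{Ql_0^2}{Q-1+l_0^2},\qquad
 \varrho^2S_0^2=\chi^2m_0^2=m_0^2-Q=\frac{Q(Q-1)}{1-\varrho^2}.
\end{equation}

\begin{lemma}[monotonicity]\label{l:mon}
$J\ge0$ on $[0,s_*]$. In particular $S_0\le k$, that is,
\begin{equation}\label{e:B}
 M^2\varrho^4(1-\varrho^2)\ge Q(Q-1).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: an auxiliary hyperbola.} Fix $t\in[0,s_*)$ and freeze $m=m(t)$, $S=S(t)$. The hyperbola
\[ \mathcal H:\quad (m-ks)(m-Sl)=Q,\qquad s<m/k, \]
passes through $(t,l(t))$. Consider the function $K=ks+Sl+\Gamma(s,l)-m$ and the polynomial $P=R^2-(R-K)^2=K(2R-K)$. Along $\mathcal H$, at $s=t$,
\[ K=0,\qquad \frac{\dd K}{\dd s}=f-\frac{kw}{Sv}\,e=-\frac{ewl}{Sv}J(t). \]
If $J(t)=0$, then $m'(t)=S'(t)=0$. Differentiating the last identity in $t$ then shows that $\dd^2K/\dd s^2$ has the sign of $-J'(t)$.

Put $z=sl$ and $n=N-kS/m$. On $\mathcal H$ we have $ks+Sl=m-Q/m+kSz/m$ and $R-K=Q/m+nz$. Squaring the first relation to eliminate $l^2$ gives
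\begin{equation}\label{e:P}
 P=c_0+c_1z-c_2z^2+\Big(\frac{k^2}{S^2}-1\Big)s^2,
\end{equation}
where
\[ c_0=1-\frac{Q^2}{m^2}-\frac{(m-Q/m)^2}{S^2},\qquad c_1=\frac{2Q}{m^2}\Big(\frac kS-mn\Big),\qquad c_2=n^2+\frac{k^2}{m^2}-1 . \]
On the part of $\mathcal H$ over $[0,t]$ we have $0<z'\le l$, $z''<0$ and $z'''<0$. So $z$ is a parameter there, and $(s^2)_{zz}$ is strictly increasing and at least $2/l^2$.

When $m\ge m_0$, put $\hat\omega=Q/m$ and $\hat l=\sqrt{1-\hat\omega^2}\ge l_0$. Then $c_0$ has the sign of $\hat lS+\hat\omega-m$. By \eqref{e:zero}, $\varrho^2\le Q\hat l^2/(Q-1+\hat l^2)=\hat l^2m^2/(m^2-Q)$. So $c_0\le0$ gives $\varrho S\le\sqrt{m^2-Q}$, and therefore
\begin{equation}\label{e:mn}
 m\ge m_0,\ c_0\le0\quad\Longrightarrow\quad mn\ge Nm-M\sqrt{m^2-Q}\ge\sqrt Q .
\end{equation}

Suppose now that $J<0$ somewhere. Let $(s_1,s_2)$ be the first maximal open interval on which this holds. Then $J\ge0$ on $[0,s_1)$. Since $J(s_*)=0$, we have $J(s_2)=0\le J'(s_2)$.

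\emph{Step 2: $S(s_1)\le k$.} Take $t=s_1$, so that $P=0\le P_z$ at $s=t$. If $s_1=0$, then $c_0=0\le c_1$, and \eqref{e:mn} gives $k/S\ge\sqrt Q$. Let $s_1>0$. From $m'=lJ$ we get
\[ m_0\le m\le l_0S+\omega_0\le\sqrt{1+S^2}. \]
Hence $\hat l/\hat\omega\le S$, so $u\mapsto uS+\sqrt{1-u^2}$ increases on $[l_0,\hat l]$. Thus $m\le\hat lS+\hat\omega$, that is, $c_0\ge0$. This also gives $l\le1$ on $\mathcal H$ over $[0,t]$. If $S>k$, then by Cauchy--Schwarz
\[ c_2+1\ge\frac{N^2}{1+S^2}\ge\frac{1+k^2}{1+S^2}>\frac{k^2}{S^2}, \]
so $\frac12P_{zz}\le-c_2+k^2/S^2-1<0$. This forces $c_0<0$, a contradiction.

\emph{Step 3.} It follows that $S(s_2)<k$, so $s_2<s_*$. Take $t=s_2$. At $s=t$ we have $P=P_z=0$ and $P_{zz}\le0$, and now $P_{zz}$ is strictly increasing. Therefore
\begin{equation}\label{e:bad}
 c_0<0,\qquad c_1>0,\qquad l_0^2c_2\ge k^2/S^2-1>0 .
\end{equation}
We claim that there is a point $(\hat l,\hat\omega)$ of the unit circle with
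\[ \hat l\ge l_0,\qquad m\ge\hat lS+\hat\omega,\qquad 1\le\hat\omega m\le Q, \]
and that $mn\ge\sqrt Q$. For $m\ge m_0$ this is Step 1. For $m<m_0$ take $(l_0,\omega_0)$. Indeed, $m-m_0=\int_0^{s_2}lJ\ge l(s_1)(S-S_0)$, so $S<S_0$ and $m\ge l_0S+\omega_0$. Then $\omega_0m\ge1$ because $S>l_0/\omega_0$. By \eqref{e:mn} at $s=0$,
\[ mn=Nm-kS\ge Nm_0-kS_0+f_0\,(S_0-S)\ge\sqrt Q . \]
This proves the claim. Now $c_1>0$ gives $0<nS/k<1/m$ and $S/k<Q^{-1/2}$. Consequently
\begin{align*}
 \frac{S^2}{k^2}(1+\hat l^2c_2)&=\frac{\hat\omega^2S^2}{k^2}+\frac{\hat l^2n^2S^2}{k^2}+\frac{\hat l^2S^2}{m^2}
 <\frac{\hat\omega^2}Q+\frac{\hat l^2}{m^2}+\Big(1-\frac{\hat\omega}m\Big)^2\\
 &=1+\hat\omega^2\Big(\frac1Q-\frac2{\hat\omega m}+\frac1{(\hat\omega m)^2}\Big)\le1,
\end{align*}
which contradicts \eqref{e:bad}.
\end{proof}

We shall also use the variables
\begin{equation}\label{e:xieta}
 \xi=s/\sqrt{1-s^2},\qquad \eta=l/\sqrt{1-l^2}.
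\end{equation}

\begin{lemma}[concavity]\label{l:conc}
On $[0,s_*]$ we have $\tau'>0$ and $\omega/C<\tau<C\omega$.
\end{lemma}

\begin{proof}
Put $\vartheta=-\dd\eta/\dd\xi=\tau/\omega^3$ and
\[ g=2N-2\xi\eta-(1+\eta^2)/\vartheta-(1+\xi^2)\vartheta,\qquad J_*=\frac{2k}{3l-ks/S}. \]
By Lemma \ref{l:ex}, $J_*$ is positive and $J_*'>0$. Differentiating $f=\tau e$, then $g$, then $lJ=k-\tau Sv/w$, we find
\[ e\tau'=\tau(g-J),\qquad g'=(1+\xi^2)\Big(\frac{\omega^4}{\tau^2}-1\Big)\vartheta',\qquad
 lJ'=-\frac{Sv}w\tau'+\frac\tau w(3lS-ks)(J_*-J). \]
Recall that $\omega'>0$, and that $\tau<\omega^2$ on $[0,s_*)$. So on this interval $g\le J$ implies $g'<0$, while $g\ge J=J_*$ implies $J'\le0$.

By \eqref{e:B}, $(Nl_0/k)^2=\chi^2(1+M^{-2})\le1-(1-\varrho^2)/Q$. With \eqref{e:zero} this gives
\[ 1-\frac{l_0J(0)}k=\frac{\tau_0S_0m_0}{k\omega_0}=\frac{Q}{1-\varrho^2}\Big(1-\frac{Nl_0}k\Big)\ge\frac12 . \]
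Hence $J(0)<J_*(0)$. It follows that $\min(g,J)<J_*$ on $[0,s_*)$. Indeed, at a first point of equality, each function attaining the minimum would have derivative at most $0<J_*'$, which is impossible.

Thus at any zero of $g-J$ in $[0,s_*)$ we have $g'<0<J'$. But $g-J=2N-2(1+s_*^2)/R>0$ at $s_*$. So $g>J\ge0$ everywhere, and $\tau'>0$. Finally, $g>0$ implies $\omega/\tau+\tau/\omega<2N$.
\end{proof}

\subsection{The complete curve}

Put $\sigma=S_0/M$, so $\sigma\le\varrho$. Let $\mathcal H,K,P$ now be those of $t=0$. By \eqref{e:zero}, $\mathcal H$ passes through $(-\sigma,\varrho)$. We extend $l$ to $[-\sigma,\varrho]$ and define four more functions as follows.
\begin{itemize}
\item On $[0,s_*]$, let $(\bar S,\bar L,\bar w,\bar v)=(S,k,w,v)$.
\item On $[-\sigma,0]$, let $l$ be the lower of $\mathcal H$ and the line $l_0-\tau_0s$, and let $(\bar S,\bar L,\bar w,\bar v)=(S_0,\,k,\,m_0-S_0l,\,m_0-ks)$.
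\item On $[s_*,\varrho]$, reflect the above by the exchange $(s,\bar S,\bar w)\leftrightarrow(l,\bar L,\bar v)$.
\end{itemize}
We keep the notation $\tau=-l'$, with either one--sided value at a corner.

\begin{lemma}[properties of the curve]\label{l:curve}
We have $l(-\sigma)=\varrho$, and on $[-\sigma,\varrho]$:
\begin{enumerate}
\item[(i)] $l$ is concave and decreasing, $\bar S$ is nondecreasing, $\bar L$ is nonincreasing, $\max(\bar S,\bar L)=k$, and $Ms/\bar S$ increases from $-1$ to $1$.
\item[(ii)] $\bar v-\bar w=l\bar S-s\bar L$ and $\dd\bar v=l\,\dd\bar S-\bar L\,\dd s$. Also $\bar v>0$ and $\bar w\bar v\ge Q$, with equality on $[0,l_0]$.
\item[(iii)] $0\le\bar L-Ml\le\tau(\bar S+Ms)$ and $0\le\tau(\bar S-Ms)\le\bar L+Ml$.
\item[(iv)] $\bar v\le l\bar S+\Gamma(s,l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Properties (ii)--(iv) are invariant under the reflection, which inverts $\tau$. On $[0,s_*]$, (iv) is an equality, and (iii) follows from Lemma \ref{l:conc} and
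\begin{align*}
 S+Ms&=(Cs+l/\omega)+e, & k-Ml&=(\omega/C)(Cs+l/\omega)+\tau e,\\
 S-Ms&=(s/C+l/\omega)+e, & k+Ml&=C\omega\,(s/C+l/\omega)+\tau e .
\end{align*}
At $s=0$ this gives $l_0+\tau_0\sigma\ge\varrho$, so $l(-\sigma)=\varrho$. Since $J(0)\ge0$, the slope of $\mathcal H$ at $0$ is at most $-\tau_0$, so $l$ has no corner at $0$. Now (i) and (ii) follow from the preceding lemmas. On $[-\sigma,0]$, (iii) follows from concavity, from $l(-\sigma)=\varrho$, and from (iii) at $s=0$.

It remains to prove (iv) on $[-\sigma,0]$, where it reads $K\ge0$. Note that $c_0=0$, and that $c_1\le0$ because $J(0)\ge0$. We begin with the endpoint:
\begin{equation}\label{e:end}
 \Gamma(-\sigma,\varrho)\ge m_0 .
\end{equation}
From $c_1\le0$ and $m_0\le\sqrt{1+S_0^2}$ we get $NS_0\ge k\sqrt{1+S_0^2}$. As $N^2\sigma^2=S_0^2+\sigma^2$, this is equivalent to
\[ D:=N\sigma-\varrho\sqrt{(1-\sigma^2)/(1-\varrho^2)}\ge0 . \]

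Suppose $\varrho^2\le3/4$. The function $\phi(u)=\sqrt{(1-u)(1-\varrho^2)}+\varrho\sqrt{S_0^2+u}$ is concave, and $D\ge0$ means $\phi'(\sigma^2)\le0$. So $\Gamma(-\sigma,\varrho)=\phi(\sigma^2)\ge\phi(\varrho^2)$. Squaring twice and using \eqref{e:zero}, the inequality $\phi(\varrho^2)\ge m_0$ reduces to $4(1-\varrho^2)(Q-\varrho^2)\ge Q-1$, which holds.

Suppose $\varrho^2>3/4$. With $u=\varrho/S_0$ we have $2u\chi=2\varrho^2/m_0\ge\omega_0/m_0=1-\chi^2$. Hence
\[ 0\le D/M\le(N\sigma-\varrho)/M\le\varrho\big(\sqrt{1+u^2}-u\big)\le\varrho\chi=l_0 . \]
On $[0,l_0]$ the function $lS_0+\Gamma=\bar v-l(\bar S-S_0)$ has derivative $-\bar L+\tau(\bar S-S_0)\ge-k$. By Cauchy--Schwarz,
\[ m_0\le ks+l(S_0-Ns)+R\le ks+\sqrt{1-s^2+(S_0-Ns)^2}=ks+\sqrt{1-\sigma^2+(N\sigma-Ms)^2}. \]
At $s=D/M$ the right side equals $\Gamma(-\sigma,\varrho)$. This proves \eqref{e:end}.

On $\mathcal H$, \eqref{e:P} gives $P/z^2=c_1/z-c_2+(k^2/S_0^2-1)/l^2$, which does not increase as $s<0$ decreases. Now $K<0$ implies $P<0$, and $K=0$ implies $P=0$. So if $K$ were negative somewhere over $[-\sigma,0]$, it would stay negative to the left, contrary to \eqref{e:end}. Thus $K\ge0$ on this part of $\mathcal H$.

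On the line, $K=K'=0$ and $K''=\tau_0g(0)>0$ at $s=0$. So $P/s^2$ is a quadratic polynomial, positive at $0$, with leading coefficient $-M^2\tau_0^2$. Again a negative value of $K$ would persist to the left. But $K\ge0$ where the line meets $\mathcal H$.
\end{proof}

\subsection{A function of two variables}

To $p=(x,y)\in\Hi\times\Hi$ we attach the coordinates
\[ S=\frac{|y|+|x|}2,\qquad \delta=Ms=\frac{|y|-|x|}2 . \]
From here on $S,w,v$ are free variables. We have $|\delta|\le S$ and
\begin{equation}\label{e:G}
 G=w\,\big(s^2-(S-Ns)^2\big).
\end{equation}
Regard $\bar S,\bar L,\bar v,\tau$ and $\lambda=Ml$ as functions of $\delta\in[-S_0,k]$. By Lemma \ref{l:curve}(i), the set
\[ \Omega=\{p:\ -S_0\le\delta\le k,\ S\le\bar S(\delta)\} \]
is bounded and star--shaped, with boundary $S=\bar S(\delta)$. Let $\Psi$ be homogeneous of degree two and equal to $1-\bar v^2/Q$ on $\partial\Omega$. Define
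\[ h=\bar v+l\,(S-\bar S)\ \text{ on }\Omega,\qquad h=\sqrt{Q(1-\Psi)}\ \text{ off }\Omega,\text{ wherever }\Psi\le1, \]
and put $H=-Mh$. Let $\hat H(S,\delta)=-M\bar v-\lambda(S-\bar S)$, for all $S$. Then $H=\hat H$ on $\Omega$, and
\[ \hat H_S=-\lambda,\qquad \hat H_\delta=L:=\bar L-\tau(\bar S-S). \]

\begin{lemma}[coordinate directions]\label{l:coord}
$H$ is defined wherever $\delta\le k$. Moreover:
\begin{enumerate}
\item[(i)] $H\le\hat H$ for $-S_0\le\delta\le k$.
\item[(ii)] $H(S,\delta')\le\hat H(S,\delta)+L(S,\delta)(\delta'-\delta)$ if $|\delta'|\le S\le\bar S(\delta)$.
\item[(iii)] $H_S\le-k$ and $H_\delta\ge k$ for $\delta\le-S_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Off $\Omega$ the function $h^2-Q$ is homogeneous of degree two. By \eqref{e:zero} it is given there by
\begin{equation}\label{e:outer}
 h^2=\begin{cases}\varrho^2(S-\delta/\chi)^2+Q(1-\delta^2/S_0^2),&\delta\le0,\\
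 \sigma^2(S-\delta/\chi)^2+Q(1-\delta^2/k^2),&\delta\ge\chi S.\end{cases}
\end{equation}
At $\bar p\in\partial\Omega$, Euler's identity for the exterior derivatives reads
\[ \bar Sh_S+sh_s=\bar v-Q/\bar v\ge l\bar S-s\bar L , \]
with equality for $0\le s\le l_0$. For other $s$, $\bar S$ is locally constant. Comparing tangential derivatives, we find that the exterior derivatives satisfy $h_s=-\bar L$ and $h_S\ge l$ everywhere on $\partial\Omega$. At $r\bar p$, $r>1$, the gradient is multiplied by $r\bar v/h\ge1$.

An exterior point with $S\le k$ or $\delta\le0$ is a multiple of a boundary point with $s\le s_*$. There $\bar L=k$ and $\bar v\ge\sqrt Q$. So $H$ is defined at such a point and $H_\delta\ge k$. With \eqref{e:outer} this gives (iii). It also gives (ii), because on the interval $\{\delta:\bar S(\delta)\ge S\}$ the slope $L(S,\cdot)$ is nonincreasing and at most $k$.

For (i), fix $\delta$ and let $S$ increase from $\bar S(\delta)$. While \eqref{e:outer} applies, $h$ is defined and convex in $S$, so $h_S\ge l(s)$. At the remaining points, the corresponding boundary point has parameter $\bar s\in[0,l_0]$ with $\bar s\le s$. There $h^2$ is nondecreasing in $S$, and $h_S\ge l(\bar s)\ge l(s)$.
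\end{proof}

\begin{lemma}[one--leg concavity]\label{l:leg}
For each $p\in\Omega$ there is an affine function $\ell$ with $\ell(p)=H(p)$ such that $H(p')$ is defined and at most $\ell(p')$ whenever $|y'-y|\le|x'-x|$.
\end{lemma}

\begin{proof}
Write $x=|x|e_x$ and $y=|y|e_y$ with unit vectors, and let
\[ \ell(p')=H(p)+\tfrac12(L-\lambda)\langle e_y,y'-y\rangle-\tfrac12(L+\lambda)\langle e_x,x'-x\rangle . \]
The triangle inequality gives $\delta'\le S\le k$, so $H(p')$ is defined. If $\gamma\ge0$, $\gamma|y|\ge L-\lambda$ and $\gamma|x|\le L+\lambda$, then
\begin{equation}\label{e:gamma}
 \ell(p')\ge\hat H(S',\delta)+\big(L+\gamma(S'-S)\big)(\delta'-\delta).
\end{equation}
Indeed, up to a constant the right side is
\[ \tfrac\gamma4(|y'|^2-|x'|^2)-\tfrac12(\gamma|y|-L+\lambda)|y'|-\tfrac12(L+\lambda-\gamma|x|)|x'| , \]
and each of these three terms is bounded by its linearisation at $p$.

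For $t\in[-S_0,k]$, with the curve evaluated at $t$, put
\[ \alpha=\frac{\bar L-\lambda}{\bar S+t},\qquad \beta=\frac{\bar L+\lambda}{\bar S-t},\qquad \Delta S=S'-\bar S,\qquad\Delta\delta=\delta'-t, \]
\[ E(t,\gamma)=\hat H(\bar S,t)-\lambda\Delta S+\bar L\Delta\delta+\gamma\Delta S\Delta\delta . \]
The quotients extend continuously to the endpoints, and $0\le\alpha\le\tau\le\beta$ by Lemma \ref{l:curve}(iii). Passing from $(\bar S(\delta),\delta)$ to $p$ lowers $|x|$ and $|y|$ by $\bar S-S$ and lowers $L$ by $\tau(\bar S-S)$. Hence every $\gamma\in[\alpha(\delta),\beta(\delta)]$ is allowed in \eqref{e:gamma}, which becomes
\begin{equation}\label{e:gamma2}
 \ell(p')\ge E(\delta,\gamma)+(\gamma-\tau)(\bar S-S)(\delta'-\delta).
\end{equation}
With a dot for $\dd/\dd t$, direct differentiation gives
\begin{align*}
 \frac{\dd}{\dd t}E(t,\alpha)&=(\tau-\alpha)\Delta S\Big(1+\frac{\Delta\delta}{\bar S+t}\Big)+(\dot{\bar L}-\alpha\dot{\bar S})\Delta\delta\Big(1+\frac{\Delta S}{\bar S+t}\Big),\\
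 \frac{\dd}{\dd t}E(t,\beta)&=(\tau-\beta)\Delta S\Big(1-\frac{\Delta\delta}{\bar S-t}\Big)+(\dot{\bar L}-\beta\dot{\bar S})\Delta\delta\Big(1+\frac{\Delta S}{\bar S-t}\Big).
\end{align*}
Suppose $\Delta S\ge0$. Then the first derivative is nonnegative if $-\bar S\le\delta'\le t$, and the second is nonpositive if $t\le\delta'\le\bar S$.

Finally, if $\delta'\le-\bar S(t)$, then $\lambda\le\bar L\le k$ and parts (ii), (iii) of Lemma \ref{l:coord} give
\begin{equation}\label{e:star}
\begin{split}
 E^*(t)&:=\hat H(\bar S,t)-\bar L(S'+t)+\lambda(\delta'+\bar S)\\
 &\ge H(\bar S,-\bar S)-k(S'-\bar S)+k(\delta'+\bar S)\ge H(p').
\end{split}
\end{equation}

\emph{Case 1: $S'\le\bar S(\delta)$.} Use \eqref{e:gamma} with $\gamma=\tau$ and Lemma \ref{l:coord}(ii).

\emph{Case 2: $S'>\bar S(\delta)$ and $\delta'\ge\delta$.} By \eqref{e:gamma2}, $\ell(p')\ge E(\delta,\beta)$. Increase $t$ from $\delta$ until $t=\delta'$ or $\bar S(t)=S'$. This does not increase $E(t,\beta)$. Its final value is at least $H(p')$, by (i) or (ii) of Lemma \ref{l:coord}.

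\emph{Case 3: $S'>\bar S(\delta)$ and $-\bar S(\delta)\le\delta'<\delta$.} Now $\ell(p')\ge E(\delta,\alpha)$. Decrease $t$ until $t=\delta'$ or $\bar S(t)=-\delta'$. This does not increase $E(t,\alpha)$. Its final value is $\hat H(S',\delta')$ or $E^*(t)$, and both are at least $H(p')$.

\emph{Case 4: $\delta'<-\bar S(\delta)$.} We have
\[ \ell(p')\ge H(p)-\max(L,\lambda)(S'+\delta)+\lambda(\delta'+S). \]
For $L\ge\lambda$ this follows from $\langle e_y,y'\rangle\ge-|y'|$ and $\langle e_x,x'\rangle\le|x'|$. For $L<\lambda$ it follows from \eqref{e:gamma} with $\gamma=0$. Since $S'+\delta\ge0$, the right side is at least $E^*(\delta)$, and \eqref{e:star} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:U}]
Note that $h(0)=\omega_0<1$. Fix $t_1\in(\omega_0^2,1)$ and define
\[ U(x,y,w,v)=\inf\Big\{A^2\Big(w-\frac{h_+(p/A)^2}{v}\Big):\ A>0,\ p/A\in\Omega\Big\},\qquad p=(x,y). \]
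Choosing $p/A\in\partial\Omega$ gives $U\le w\Psi$; for $p=0$ both sides vanish. Since $\bar v\ge\sqrt Q$ for $\delta\le0$, (a) follows.

By Lemma \ref{l:curve}(iv) and Cauchy--Schwarz, $h_+^2\le1-s^2+(S-Ns)^2$ on $\Omega$. With \eqref{e:G} this gives $U\ge G$ for $wv\ge1$. Near the origin even $h_+^2/t_1$ satisfies this bound. On the rest of $\Omega$ we have $(t_0^{-1}-1)h_+^2\le\epsilon(|x|^2+|y|^2)$ if $t_0$ is close to $1$. This proves (b).

For (c), fix $A$ with $p/A\in\Omega$ and put $h'=h(p'/A)$. We claim that
\[ U(V')\le A^2\big(w'-(h'_+)^2/v'\big). \]
This is clear if $p'/A\in\Omega$. Otherwise $p'/A=r\bar p$ with $r>1$ and $\bar p\in\partial\Omega$, so $r^2\bar v^2=h'^2+(r^2-1)Q$. Testing with $rA$ gives the claimed bound plus the term $A^2(r^2-1)(w'-Q/v')\le0$.

With $B=Ah_+(p/A)/v$ it follows that $U(V')\le A^2w'+B^2v'-2ABh'$. Lemma \ref{l:leg} gives $\E h'\ge h(p/A)$. So $\E U(V')\le A^2(w-h_+(p/A)^2/v)$, and we take the infimum over $A$.
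\end{proof}

\section{Dissipation estimate}

\begin{proposition}[passage to continuous time]\label{p:cont}
Let $C$ be admissible for $Q$, and let $X,Y,w$ be as in Theorem \ref{t:main}. Then $\|Y\|_{L^2(w)}\le C\|X\|_{L^2(w)}$.
\end{proposition}

\begin{proof}
Projection to finitely many coordinates destroys subordination, so we first allow a penalised defect.

\emph{Step 1.} Fix a small $\epsilon>0$ and the corresponding $t_0$. Write
\[ G_\epsilon=G-\epsilon w(|x|^2+|y|^2)=w(\kappa_1|y|^2-\kappa_2|x|^2),\qquad \kappa_1,\kappa_2>0 . \]
Let $\mathcal U(V)$ be the supremum of the expected final value of $G_\epsilon$, over simple martingales that start at $V$, stay in $\{t_0\le wv\le Q\}$ and satisfy $|\Delta y|\le|\Delta x|$ at each step. Proposition \ref{p:U} gives $G_\epsilon\le\mathcal U\le U\le w\Psi$. By concatenation, $\mathcal U$ has property (c). In particular it is locally concave in $(w,v)$. It depends on $x,y$ only through their norms, and $\mathcal U-G_\epsilon$ is convex in $(x,y)$, being a supremum of affine functions. Hence $\mathcal U$ is measurable and $\mathcal U+\kappa_2w|x|^2$ is nondecreasing in $|x|$.

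Let $V'$ be simple with mean $V$ and with $x',y'\in\R^n$. Put $d=(|y'-y|^2-|x'-x|^2)_+$. Add $\pm\sqrt d$ to coordinate $n+1$ of $x'$, with an independent fair sign. Then (c) applies and gives
\[ \E\big(\mathcal U(V')-\kappa_2w'd\big)\le\mathcal U(V). \]

\emph{Step 2.} For small $r$, let $\mathcal U_r$ be the average of $\mathcal U(x+a,y+b,\alpha w,\beta v)$ against a smooth probability density supported in $a,b\in\R^n$, $|a|,|b|<r$, $\alpha,\beta\in(1-2r,1-r)$. It is smooth near $\{1\le wv\le Q\}$ and satisfies the last inequality. Use two--point distributions in which the mass of one point tends to $0$. This yields
\begin{equation}\label{e:jump}
 \mathcal U_r(V')-\mathcal U_r(V)-\dd\mathcal U_r(V)(V'-V)\le\kappa_2w'\big(|y'-y|^2-|x'-x|^2\big)_+ .
\end{equation}
Hence $\frac12\dd^2\mathcal U_r(\zeta,\zeta)\le\kappa_2w\,q(\zeta)_+$, where $q(\zeta)=|\zeta_y|^2-|\zeta_x|^2$.

The next observation takes the place of the ellipse lemma used in \cite{DP}. Given a matrix $\Sigma\ge0$, choose an orthonormal basis $(e_i)$ diagonalising $q\circ\Sigma^{1/2}$. With independent fair signs, $\zeta=\Sigma^{1/2}\sum\pm e_i$ has covariance $\Sigma$, and $q(\zeta)$ is constant. Averaging gives
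\begin{equation}\label{e:hess}
 \tfrac12\operatorname{tr}(\dd^2\mathcal U_r\,\Sigma)\le\kappa_2w\,(\operatorname{tr}\Sigma_{yy}-\operatorname{tr}\Sigma_{xx})_+ .
\end{equation}

\emph{Step 3.} Assume $\|X\|_{L^2(w)}<\infty$. By Cauchy--Schwarz, $w_t|X_t|^2\le Q\,\E(w|X_\infty|^2\mid\mathcal F_t)$. So the variables $w_T(1+|X_T|^2)$, with $T$ a stopping time, are uniformly integrable. Let
\[ T=j\wedge\inf\{t:\ w_t+|X_t|+[X,X]_t>j\}. \]
Then $\E\int_{0+}^Tw_t\,\dd[X,X]_t\le j^2+2\E w_T(|X_T|^2+j^2)<\infty$.

Let $X^n,Y^n$ be the projections on $\R^n$, and let $V^n_t=(X^n_t,Y^n_t,w_t,v_t)$. It\^o's formula, \eqref{e:jump}, \eqref{e:hess} and subordination show that
\[ \mathcal U_r(V^n_t)-\mathcal U_r(V^n_0)-\kappa_2\int_{0+}^tw\,\dd[X-X^n,X-X^n] \]
is bounded above by a local martingale starting at $0$. Also $\mathcal U_r\ge-2\kappa_2w(1+|x|^2)$. We localise, let $r\to0$, and use Fatou's lemma and $G_\epsilon\le\mathcal U\le w\Psi$. The result is
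\[ \E G_\epsilon(V^n_T)\le\E w_0\Psi(X^n_0,Y^n_0)+\kappa_2\E\int_{0+}^Tw\,\dd[X-X^n,X-X^n]. \]
As $n\to\infty$, the right side tends to $\E w_0\Psi(X_0,Y_0)\le0$ by dominated convergence. Thus $\kappa_1\E w_T|Y_T|^2\le\kappa_2\E w_T|X_T|^2$. Let $j\to\infty$, using Fatou's lemma on the left and uniform integrability on the right. Then let $\epsilon\to0$.
\end{proof}

\section{Proof of the main results}

The inequality in Theorem \ref{t:main} follows from Proposition \ref{p:cont}. Its sharpness is proved in Section \ref{s:sharp}. We turn to Theorem \ref{t:size}, which also shows that admissible numbers exist.

Put $T=\varrho^2/(1-\varrho^2)$ and $Z(\eta)=k\sqrt{1+\eta^2}-N\eta$. In the variables \eqref{e:xieta}, equation \eqref{e:ode} becomes
\begin{equation}\label{e:ode2}
 \frac{\dd\eta}{\dd\xi}=-\frac ab,\qquad \xi+a(1+\xi^2)=Z(\eta),\qquad (1+a\xi)(1+b\eta)=Q,
\end{equation}
where $a,b>0$ and $1+a\xi=w/\omega$. At the final point, $\xi=\eta$ and $1+a\xi=\sqrt Q$. Condition \eqref{e:bc} reads $\eta(0)=\eta_0:=\sqrt{T(1-1/Q)}$. In this section a prime denotes $\dd/\dd\xi$.

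\begin{lemma}[barriers]\label{l:bar}
Let $0<\varrho<1$. Let $a,b,\eta$ be positive continuous functions on $[0,\xi_1]$ with $\eta'=-a/b$ and
\[ \xi+a(1+\xi^2)\le Z(\eta),\qquad (1+a\xi)(1+b\eta)\ge Q . \]
If $\eta(0)=\eta_0$, $\eta(\xi_1)=\xi_1$ and $1+a(\xi_1)\xi_1\ge\sqrt Q$, then $C$ is admissible.
\end{lemma}

\begin{proof}
At the point $s_1$ corresponding to $\xi_1$ we have $(N+1)s_1+(\sqrt Q-1)/s_1\le k$. So equality holds at some $s_*\ge s_1$. The solution $\tilde\eta$ of Lemma \ref{l:ex} has $\tilde\eta(\xi_1)\ge\eta(\xi_1)$. Near the graph of $\tilde\eta$, the slope of $\eta$ is at least the one prescribed by \eqref{e:ode2}. If $\eta(0)>\tilde\eta(0)$, Gronwall's lemma would prevent the graphs from meeting. So $\tilde\eta(0)\ge\eta_0$, and Lemma \ref{l:ex} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:size}, (i) and (ii)]
The lower bounds follow from \eqref{e:B} and $\varrho^4(1-\varrho^2)\le4/27$. For the upper bounds take $r=\sqrt{(1-1/Q)/T}$ and the barrier
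\[ (1-r\xi)(1-r\eta)=\frac1Q,\qquad a=\frac r{1-r\xi},\qquad b=\frac r{1-r\eta}. \]
Here $N\eta+\xi+a(1+\xi^2)=(N-Q-Qr^2)\eta+Qr+(Q-1)/r$. By Cauchy--Schwarz, $C$ is admissible as soon as
\[ M^2\varrho^2\ge\Big(N-Q-\frac{Q-1}T\Big)^2+\frac{Q(Q-1)}{\varrho^2(1-\varrho^2)} . \]
For $\varrho^2=1/2$ and $N=4Q-3$ this is an equality. For $\varrho^2=2/3$ and $Q\to1$ it holds with some $M^2=\frac{27}4(Q-1)+O((Q-1)^2)$. Since $C=M+N$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:size}, (iii)]
\emph{Step 1: the limiting equation.} For $\mu=\cos\theta\in(0,1]$ consider
\begin{equation}\label{e:lim}
 \big(\xi+a(1+\xi^2)\big)'=2\mu aq,\qquad q=1+a\xi,\qquad a(0)=\mu .
\end{equation}
The function $r=a/q$ solves $(1+\xi^2)r'=-(1-2\mu r+r^2)$. With $\xi=\tan\psi$ this gives
\[ r=\cos\theta-\sin\theta\tan(\psi\sin\theta)\le1,\qquad q=\frac1{1-r\xi}. \]
The constraint in \eqref{e:cstar} is $r\xi=1$, and it forces $\psi\ge\pi/4$. Where $r>0$, put
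\[ \varepsilon=-\frac{\xi r'}r=\frac\xi{1+\xi^2}\Big(r+\frac1r-2\mu\Big)\ge0 . \]
Then $(1+\xi^2)\varepsilon'=\varepsilon\,(r+\xi)(1-r\xi)/(r\xi)$, so $\varepsilon$ is nondecreasing while $r\xi<1$. When $r\xi=1$ we have $\varepsilon=1-\mu\sin2\psi<1$. Thus $r\xi$ can cross $1$ only upwards, hence at most once. The constraint therefore says that $a$ blows up at $\tan\psi$.

The pair $(0,\pi/4)$ gives the value $8$ in \eqref{e:cstar}. A pair giving at most $8$ has $\psi\le\psi_1:=\pi/4+\theta/2$. So $r\xi\ge1$ at $\psi_1$, which gives $\psi_1\sin\theta\le\pi/4-\theta/2$, that is, $\theta\le\pi/6$. Hence the minimum is attained and $c_*\ge4\sqrt3$. For a minimiser, $\mu^2\ge3/4$ and $\varepsilon\le1-\mu^2\le1/4$ up to the blow--up.

\emph{Step 2: the lower limit.} Suppose that admissible numbers satisfy $C/Q\to c<c_*$ along a sequence $Q\to\infty$. By \eqref{e:B}, $c>0$ and we may assume $\varrho\to\sin\psi_0\in(0,1)$. From \eqref{e:ode2},
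\begin{equation}\label{e:ode3}
 \eta'=-\frac{aq\eta}{Q-q},\qquad Z(\eta)'=\frac{(N-kl)\eta}{Q-q}\,aq,\qquad
 Z(\eta_0)=\sqrt T\Big(M\sqrt{1-\tfrac{\varrho^2}Q}-N\sqrt{1-\tfrac1Q}\Big).
\end{equation}
This system for $(a,\eta)$ and its initial data converge, locally uniformly, to \eqref{e:lim} with $\eta\equiv\tan\psi_0$ and $\mu=\frac c8\sin2\psi_0<1$. But $q$ reaches $\sqrt Q$ at a point $\xi\le\eta_0$. So the limiting solution blows up at some $\psi\in[\pi/4,\psi_0]$. Then $c\ge8\mu/\sin2\psi\ge c_*$, a contradiction.

\emph{Step 3: the upper bound.} For $Q\le4$ it follows from (i), since $8Q-6\le\frac{13}2Q$. Let $Q\ge4$ and let $(\theta,\psi)$ be a minimiser. Take $N=c_*Q/2$ and $\varrho=\sin\psi$. Then $\varrho^2\ge1/2$, $\sqrt T=\tan\psi$ and $2\mu=N(1-\varrho^2)\sqrt T/Q$.

Let $a$ solve \eqref{e:lim}. Since $q'=(1-\varepsilon)aq$, the function $q$ increases from $1$ to $\infty$ on $[0,\sqrt T)$. While $q<Q$, define $\eta$ by the first equation in \eqref{e:ode3} with $\eta(0)=\eta_0$, and put $b=(Q/q-1)/\eta$. We check that this is a barrier. We have
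\[ \dd\log\xi=\frac{\dd q}{(1-\varepsilon)q(q-1)},\qquad \dd\log\eta=-\frac{\dd q}{(1-\varepsilon)(Q-q)} . \]
Let $\nu\ge1$ be the value of $1/(1-\varepsilon)$ at the point where $q=\sqrt Q$. Since $\varepsilon$ is nondecreasing, at that point
\[ \xi\le\sqrt T\,(1-Q^{-1/2})^\nu<\eta_0\,(1+Q^{-1/2})^{-\nu}\le\eta . \]
As $\eta\to0$ when $q\to Q$, the graph meets the diagonal at a point $\xi_1$ where $q\ge\sqrt Q$. There $\xi_1\ge1-1/q\ge1/2$. So on $[0,\xi_1]$ we have $5^{-1/2}\le l\le\varrho$, and $\varrho l>1/4\ge\varepsilon$.

The function $W=(1-\varrho l)\eta/(Q-q)$ satisfies
\[ \frac{\dd\log W}{\dd\log\eta}=\varepsilon-\frac{\varrho l(1-l^2)}{1-\varrho l}\le\varepsilon-\varrho l<0 . \]
So $W$ increases with $\xi$, and $NW\ge N(1-\varrho^2)\eta_0/(Q-1)\ge2\mu$. Therefore $Z(\eta)'\ge NWaq\ge2\mu aq$. Finally,
\[ Z(\eta_0)\ge\sqrt T\,\frac{N^2(1-\varrho^2)/Q-1}{N\big(2-(1+\varrho^2)/(2Q)\big)}\ge\mu . \]
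The last step amounts to $(N/Q)^2(1-\varrho^4)\ge4$, and the left side of this is at least $8\mu^2\ge6$. Comparing with \eqref{e:lim} gives $Z(\eta)\ge\xi+a(1+\xi^2)$. By Lemma \ref{l:bar}, $C(Q)+C(Q)^{-1}\le c_*Q$.
\end{proof}

\section{Sharpness and applications}\label{s:sharp}

\subsection{Sharpness}

Let $C>1$. Suppose that $\|Y\|_{L^2(w)}\le C\|X\|_{L^2(w)}$ for all transforms of simple real martingales by predictable signs and all simple weights with $Q_2[w]\le Q$. We show that $C$ is admissible, which completes the proof of Theorem \ref{t:main}.

\emph{Step 1: the extremal function.} Use signed coordinates $x=S-Ms$, $y=S+Ms$, so that \eqref{e:G} still holds. Let $\mathcal B(S,s,w,v)$ be the supremum of the expected final value of $G$ over simple martingales in $\R^2\times\{1\le wv\le Q\}$ that start at $(S,s,w,v)$ and in which each splitting leaves $S$ or $s$ unchanged. A last splitting of $(w,v)$ alone brings any such martingale to $wv=1$ without changing this expectation. So the hypothesis gives $\mathcal B\le0$ for $s=0$.

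By concatenation, $\E\mathcal B(V')\le\mathcal B(V)$ for each such splitting. Since $\mathcal B\ge G$, splitting $s=0$ into $\pm s$ shows that $\mathcal B$ is finite. By scaling and by the symmetry $x\to-x$,
\[ \mathcal B(S,s,w,Q/w)=w\Phi(S,s),\qquad \Phi(tS,ts)=t^2\Phi(S,s),\qquad\Phi(S,s)=\Phi(Ms,S/M). \]
The function $\Phi$ is concave in each variable. As in Proposition \ref{p:cont}, it is a quadratic form plus a convex function. Hence it has partial derivatives everywhere and is of class $C^1$.

At a point $V$ with $wv=Q$ put $\tilde l=-w\Phi_S/2$ and $\tilde L=w\Phi_s/2$. There are numbers $a,b$ such that
\begin{equation}\label{e:supp}
 \mathcal B(V')\le\mathcal B(V)+a(w'-w)+b(v'-v)-2\tilde l(S'-S)+2\tilde L(s'-s)
\end{equation}
whenever $S'=S$ or $s'=s$. Indeed, in each of these two hyperplanes $\mathcal B$ is the restriction of its concave envelope, which is finite on the convex hull $\{wv\ge1\}$. Where $\mathcal B(S,s,\cdot,\cdot)$ is differentiable, supergradients of the two envelopes have the same $(w,v)$--components. Let such points tend to $V$, which is interior to the hull, and pass to a limit of supergradients. By the two scalings,
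\begin{equation}\label{e:euler}
 w\Phi=aw-bv=s\tilde L-S\tilde l .
\end{equation}

\emph{Step 2: three jumps.} Define $\varrho_1,\varrho_2\ge0$ by
\[ \varrho_1^2=-Q\Phi(1,0),\qquad \varrho_2^{-2}=\sup_S\Phi(S,1). \]
We have $\varrho_2\le1$ since $\Phi(N,1)\ge1$. We have $\varrho_1\le1$, by splitting to $w'v'=1$ with $S'=v'/v$. Put $\varrho=\max(\varrho_1,\varrho_2)$ and $k=M\varrho$.

First take $s'=s$ and $(w',v')=(t,1/t)$ in \eqref{e:supp}. This gives
\begin{equation}\label{e:kill}
 t\big(s^2-(S'-Ns)^2\big)\le at+b/t-2bv-2\tilde l(S'-S)\qquad(t>0,\ S'\in\R).
\end{equation}
Next take $S'=S\ne0$ and $w'v'=Q$. Letting $w'\to\infty$ gives $a\ge\sup\Phi(S,\cdot)=S^2/(M\varrho_2)^2$, so $\varrho_2>0$. Letting $v'\to\infty$ with $s'=tv'$ gives $-M^2\varrho_1^2t^2\le b+2\tilde Lt$ for all real $t$. Here $\varrho_1>0$, since otherwise $\Phi_s\equiv0$ and $\Phi(N,1)=0$. Thus
\begin{equation}\label{e:far}
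 a\ge S^2/k^2,\qquad b\ge\tilde L^2/k^2 .
\end{equation}

\emph{Step 3: the point $s_*$.} For $s>0$, the concave function $\Phi(\cdot,s)$ is positive at $Ns$ and tends to $-\infty$. So it has a zero $S>Ns$, where $\tilde l>0$. By the two scalings we may assume that $a=b=1$ there. Then \eqref{e:euler} gives $w=v=\sqrt Q$ and $s\tilde L=S\tilde l$. Put $z=(s\tilde l)^{1/2}$ and $\kappa=(S\tilde L)^{1/2}\le k$. Optimising \eqref{e:kill} gives $s,\tilde l\le1$ and
\[ \sqrt Q\le\tilde lS+\Gamma(s,\tilde l)\le\kappa z+1-(N+1)z^2 . \]
Hence some $s_*\ge z$ satisfies the last relation in \eqref{e:ode}. Moreover
\[ \frac Ss=\frac\kappa z\ge N+1+\frac{\sqrt Q-1}{z^2}\ge\frac k{s_*}>N . \]
By concavity, $\Phi(k,s_*)\ge0$.

\emph{Step 4: comparison.} Take the solution of Lemma \ref{l:ex}, and extend it to $[0,l(0)]$ by the reflection used before. We write $S,L,w,v$ for $\bar S,\bar L,\bar w,\bar v$. The identities in Lemma \ref{l:curve}(ii) hold with $wv=Q$, as they use only \eqref{e:id}. On both halves, $e=S-Ns-l/\omega$ and $f=L-Nl-s\omega$ are positive, and $w=\omega+sf$, $v=\omega^{-1}+le$. At the point $(S,s,w,v)$ put
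\[ \varphi=\Phi(S,s)-1+v^2/Q,\qquad(\hat a,\hat b,\hat l,\hat L)=(a-1,\ b-1,\ \tilde l-l,\ \tilde L-L). \]
Then $\varphi(s_*)\ge0$, and
\[ w\varphi=\hat aw-\hat bv=s\hat L-S\hat l,\qquad w\,\frac{\dd\varphi}{\dd s}=2\hat L-2\hat l\,\frac{\dd S}{\dd s}. \]
For $t=\omega$ and $S'=S-e$, \eqref{e:kill} would be an equality if $(a,b,\tilde l)$ were $(1,1,l)$. Subtracting and eliminating $\hat a$, we obtain
\begin{equation}\label{e:lin}
 \omega\varphi+2e\hat l\ge\gamma\hat b,\qquad \gamma=le+sfv/w>0 .
\end{equation}
Below, $c$ stands for various continuous functions of $s$.

On $[0,s_*]$ we have $L=k$, so \eqref{e:far} gives $\hat b\ge2\hat L/k$. Eliminating $\hat l$ from \eqref{e:lin} gives $(\gamma S-kes)\hat L\le c\varphi$. The coefficient equals $e(v-w)+sfvS/w>0$, so $\hat L\le c\varphi$. Since $sJ<S$,
\[ w\,\frac{\dd\varphi}{\dd s}=2\Big(1-\frac{sJ}S\Big)\hat L+\frac{2wJ}S\varphi\le c\varphi . \]
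Therefore $\varphi(0)\ge0$.

On $[s_*,l(0)]$ we have $S=k$, so $\hat a\ge0$ and $\hat b\ge-w\varphi/v$. Then \eqref{e:lin} gives $\hat l\ge c\varphi$, and
\[ w\,\frac{\dd\varphi}{\dd s}=\frac2s(w\varphi+k\hat l)\ge c\varphi . \]
Therefore $\varphi(l(0))\ge0$.

At $s=0$ we have $\Phi=-\varrho_1^2S^2/Q$, $v=Q/\omega(0)$ and $l(0)S=v-\omega(0)$. At $s=l(0)$ we have $\Phi\le l(0)^2/\varrho_2^2$ and $v=\omega(0)$. So the two inequalities give
\[ \varrho_i^2\le\frac{Q\,l(0)^2}{Q-1+l(0)^2},\qquad i=1,2 . \]
This says $l(0)\ge\varrho\chi$. By Lemma \ref{l:ex}, $C$ is admissible. \qed

\medskip

The argument uses jumps of unbounded relative size. It does not decide whether the best constant is smaller for continuous paths or for the dyadic filtration.

\subsection{Applications}

\subsubsection{Discrete--in--time predictable multipliers}

In any discrete filtration, a transform by predictable multipliers bounded by $1$ has norm at most $C(Q_2[w])$ on $L^2(w)$. By Theorems \ref{t:main} and \ref{t:size}, the best constant in the linear $L^2(w)$ estimate for such transforms \cite{TTV,Lac} is also $c_*$. The dyadic estimate of \cite{Wit} holds with this constant.

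\subsubsection{Square functions}

Let $f$ be a real martingale with finitely many steps, let $(e_n)$ be orthonormal, and let $g$ have increments $(\dd f_n)e_n$. Each of $f$ and $g$ is differentially subordinate to the other, and $|g|$ is the square function $Sf$. Hence, in any filtration and for $Q_2[w]\le Q$,
\[ C(Q)^{-1}\|f\|_{L^2(w)}\le\|Sf\|_{L^2(w)}\le C(Q)\|f\|_{L^2(w)} . \]

\end{document}
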